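# A short proof of the Sato–Taniguchi theorem on simply connected definite fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato and Taniguchi proved that a rational homology sphere with simply connected definite fillings of both signs is homology cobordant to infinitely many irreducible toroidal manifolds with no simply connected definite filling. We give a short proof. Like theirs, it uses Taubes's periodic-end theorem. Everything else is textbook topology: there is no hyperbolic geometry, Kirby calculus or Chern–Simons invariant.

## 1. Introduction

Manifolds are smooth, compact and oriented unless stated otherwise. A 3-manifold is *toroidal* if it contains an embedded $\pi_1$-injective torus.

For a rational homology 3-sphere $Y$, let $\mathcal T(Y)$ be the set of negative definite intersection forms of 4-manifolds with boundary $Y$, up to adding summands $\langle-1\rangle$. Let $\mathcal T_s(Y)\subset\mathcal T(Y)$ be the subset realized by simply connected 4-manifolds.

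**Theorem** (Sato–Taniguchi [ST, Theorem 1.1]). *Let $Y$ be a rational homology 3-sphere with $\mathcal T_s(Y)\ne\emptyset$ and $\mathcal T_s(-Y)\neq\emptyset$. There are rational homology 3-spheres $Y_1,Y_2,\dots$ such that:*

1. *$Y_k$ is homology cobordant to $Y$;*
2. *$\mathcal T(Y_k)=\mathcal T(Y)\neq\emptyset$ and $\mathcal T(-Y_k)=\mathcal T(-Y)\neq\emptyset$;*
3. *$\mathcal T_s(Y_k)=\mathcal T_s(-Y_k)=\emptyset$;*
4. *if $k\ne k'$, then $Y_k$ is diffeomorphic to neither $Y_{k'}$ nor $-Y_{k'}$;*
5. *each $Y_k$ is irreducible and toroidal.*

### Previous arguments

The proof in [ST] extends a construction of Auckly [Au]. It chooses a null-homologous hyperbolic knot in $Y\#M\#-M$, where $M$ is a Brieskorn sphere, and glues its exterior to a special manifold of Auckly. A Kirby diagram describes a homology cobordism to the result, and Taubes's theorem gives (3). Property (4) comes from the Chern–Simons computations of Furuta and Fintushel–Stern.

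The shortest later construction I know is that of Aceto, Daemi, Hom, Lidman and Park [ADHLP, proof of Corollary 4], also used by Imori, Park and Taniguchi [IPT]. It rests on Myers's existence theorem for hyperbolic knots, hence on Thurston's hyperbolization theorem, and on hyperbolic Dehn surgery. Its output is atoroidal, so it does not give (5).

Filtered instanton Floer homology [Da, NST, IPT] extends Taubes's obstruction to more homology spheres, using further machinery.

### What is new

The proof below uses one operation. In a surgery presentation of a 3-manifold, replace each solid torus by the exterior of the square knot.

This kind of operation is classical. Building homology cobordisms from concordances goes back to Gordon [Go], and Livingston [Li] used it to obtain irreducible manifolds; see also [Ki, Remark 3.6] and [AR]. The use of $M\#-M$ with Taubes's theorem follows [Ta, Au, ST].

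The new point is that this operation supplies all the topology in the Theorem for elementary reasons.

| Step | In [ST] | Here |
|---|---|---|
| Irreducible pieces | Hyperbolic knots and Auckly's manifold | Link exteriors in $S^3$ and linking numbers |
| The cobordism and its $\pi_1$ | A Kirby diagram and a group presentation | A concordance exterior and $\pi_1(S^3\times I)=1$ |
| Non-diagonal fillings | Cochran–Gompf's result for $\Sigma(2,3,6n-1)$ | The $E_8$ plumbing |
| Infinitely many examples | Chern–Simons invariants | Counting homomorphisms to a finite group |

The proof also strengthens (4): the groups $\pi_1(Y_k)$ are pairwise non-isomorphic. No lemma of [ST] is assumed.

### Results used

We use the following textbook facts; see [Ro].

* Every closed connected oriented 3-manifold is surgery on a link in $S^3$ (Lickorish–Wallace).
* The exterior of a knot or a non-split link in $S^3$ is irreducible (Alexander).
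* The boundary of the exterior of a nontrivial knot in $S^3$ is $\pi_1$-injective (the loop theorem).
* The square knot, which is the sum of a trefoil and its mirror image, is nontrivial and smoothly slice.

The only other input is the following special case of Taubes's theorem, applied to the noncompact end-periodic manifold $K\cup Z\cup Z\cup\cdots$. It is also quoted in [ST], and I do not reprove it.

**Taubes's theorem** [Ta, Theorem 1.4]. *Let $K$ be a simply connected negative definite 4-manifold whose boundary $M$ is an integral homology sphere. Let $Z$ be a simply connected negative definite cobordism from $M$ to $M$, where $b_2(Z)=0$ is allowed. Then the intersection form of $K$ is diagonalizable over $\mathbb Z$.*

## 2. Replacing solid tori by knot exteriors

**Proposition.** *For every closed connected 3-manifold $N$ there are a closed connected 3-manifold $N'$ and a cobordism $W$ from $N$ to $N'$ such that:*

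* *(a) $W$ is a homology cobordism;*
* *(b) $\pi_1(W)$ is normally generated by the image of $\pi_1(N')$;*
* *(c) $\pi_1(N')$ surjects onto $\pi_1(N)$;*
* *(d) $N'$ is irreducible and toroidal.*

**Proof.** Write $N$ as surgery on a nonempty link in $S^3$. Add a component that has linking number one with each of the others, for instance a band sum of their meridians, and give it the trivial surgery coefficient $\infty$. Let $E$ be the exterior of the resulting $n$-component link $L$. Then $N$ is the union of $E$ and $n$ solid tori.

Put $I=[0,1]$. Since the square knot is slice, there is an annulus in $S^3\times I$ joining the unknot in $S^3\times 0$ to the square knot in $S^3\times 1$. It has a tubular neighbourhood $S^1\times D^2\times I$. Let $C$ be its exterior, and put $T=S^1\times\partial D^2$. Then
$$\partial C=C_0\cup(T\times I)\cup C_1,$$
where $C_0$ is the exterior of the unknot and $C_1$ is the exterior of the square knot.

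Since $C_0$ is a solid torus, we may identify each of the $n$ solid tori in $N$ with $C_0$. This identifies each component of $\partial E$ with $T$. Writing $nX$ for $n$ disjoint copies of $X$, we have $N=E\cup nC_0$. Using the same identifications, define
$$N'=E\cup nC_1,\qquad W=(E\times I)\cup nC .$$
Here each copy of $C$ is glued along $T\times I$ to one component of $\partial E\times I$. Thus $W$ is a cobordism from $N$ to $N'$.

**(a)** Let $i\in\{0,1\}$. Every product pair $(X\times I,X\times i)$ has zero homology. The product pair $(S^3\times I,S^3\times i)$ is obtained by gluing a product pair to $(C,C_i)$ along a product pair. The relative Mayer–Vietoris sequence therefore gives
$$H_*(C,C_i;\mathbb Z)=0. \tag{$*$}$$
The same sequence for $W=(E\times I)\cup nC$ now gives $H_*(W,N;\mathbb Z)=H_*(W,N';\mathbb Z)=0$.

**(b)** By van Kampen's theorem, the quotient of $\pi_1(C)$ by the normal closure of the image of $\pi_1(T)$ is a quotient of $\pi_1(S^3\times I)=1$. So killing $\pi_1(E)$ in $\pi_1(W)$ kills each copy of $\pi_1(C)$. These groups together generate $\pi_1(W)$. Hence $\pi_1(E)$ normally generates $\pi_1(W)$, and (b) follows because $E\subset N'$.

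**(c)** By $(*)$ there is a surjection
$$\pi_1(C_1)\to H_1(C_1)\cong H_1(C)\cong H_1(C_0)=\pi_1(C_0).$$
It commutes with the maps from $\pi_1(T)$, since $T\times0$ and $T\times1$ are homotopic in $C$. By van Kampen's theorem, $n$ copies of it and the identity of $\pi_1(E)$ combine to a surjection $\pi_1(N')\to\pi_1(N)$.

**(d)** The added component of $L$ links all the others, so $L$ is non-split and $E$ is irreducible.

The group $H_1(E)$ is free abelian on the meridians $\mu_j$, and the $j$-th longitude is
$$\lambda_j=\sum_{l\ne j}\operatorname{lk}(L_j,L_l)\,\mu_l\neq0 .$$
So $\mu_j$ and $\lambda_j$ are linearly independent. Each boundary torus of $E$ therefore injects on $H_1$, and hence on $\pi_1$.

The knot exterior $C_1$ is also irreducible with $\pi_1$-injective boundary. Factors inject into an amalgamated free product, so the tori of $\partial E$ are $\pi_1$-injective in $N'$. Thus $N'$ is toroidal.

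Irreducibility follows by the usual innermost disc argument. Isotope a sphere $S\subset N'$ to meet $\partial E$ transversely in as few circles as possible. If there is a circle, an innermost disc $D\subset S$ lies in one piece. By $\pi_1$-injectivity, $\partial D$ bounds a disc $D'\subset\partial E$, and $D\cup D'$ bounds a ball in that piece. Pushing across this ball reduces the number of circles, a contradiction. So $S$ lies in one piece and bounds a ball there. ∎

## 3. Proof of the Theorem

Let $K_k$ be the boundary connected sum of $k\ge1$ copies of the negative definite $E_8$ plumbing. It is simply connected. Its form is nonzero, even and unimodular, so it is not diagonalizable. Its boundary $M_k$ is the connected sum of $k$ copies of the Poincaré homology sphere $P$. Put
$$N_k=Y\#M_k\#-M_k ,$$
and let $N_k'$ and $W_k$ be given by the Proposition. We show that every $N_k'$ satisfies (1), (2), (3) and (5), and that a subsequence satisfies (4).

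**Properties (1), (2) and (5).** The manifold $M_k\#-M_k$ bounds the integral homology ball $(M_k\setminus\operatorname{int}B^3)\times I$. So $N_k$ is homology cobordant to $Y$, and by (a) so is $N_k'$. In particular, $N_k'$ is a rational homology sphere.

Gluing a homology cobordism to a filling does not change its intersection form. Hence $\mathcal T(\pm N_k')=\mathcal T(\pm Y)\supset\mathcal T_s(\pm Y)\neq\emptyset$. Property (5) is (d).

**Property (3).** Suppose that $\varepsilon N_k'$ bounds a simply connected negative definite 4-manifold $X$, for some sign $\varepsilon$. Enlarge $X$ in three steps.

* Glue on $-\varepsilon W_k$. The result is simply connected by (b), and has the same form by (a). Its boundary is $\varepsilon N_k\cong\varepsilon Y\#M_k\#-M_k$.
* Attach 3-handles along two spheres that separate these three summands. This does not change $\pi_1$. It does not change the form either, because the spheres are null-homologous. The boundary is now $\varepsilon Y\sqcup M_k\sqcup-M_k$.
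* Cap off $\varepsilon Y$ with a simply connected negative definite filling of $-\varepsilon Y$, which exists by hypothesis. The result is simply connected. Since $Y$ is a rational homology sphere, its rational intersection form is the direct sum of two negative definite forms.

We obtain a simply connected negative definite cobordism from $M_k$ to $M_k$. By Taubes's theorem the form of $K_k$ is diagonalizable, a contradiction.

**Property (4).** Let $G=\pi_1(P)$, a group of order 120. For a closed 3-manifold $Q$ put
$$h(Q)=|\operatorname{Hom}(\pi_1(Q),G)| .$$
This number is finite, since $\pi_1(Q)$ is finitely generated.

The group $\pi_1(N_k)$ is the free product of $\pi_1(Y)$ and $2k$ copies of $G$. Map $\pi_1(Y)$ trivially, and map each copy of $G$ either trivially or by the identity. This shows that $h(N_k)\ge4^k$. By (c),
$$h(N_k')\ge h(N_k)\ge 4^k .$$
So $h$ is strictly increasing along some subsequence $Y_1,Y_2,\dots$ of the $N_k'$. These manifolds have pairwise non-isomorphic fundamental groups, which gives (4). ∎
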